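\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[boxsize=1em,centertableaux]{ytableau}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}

\title{Tableaux of truncated shapes and symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula, due to Panova and to Adin, King and Roichman, for the number of standard tableaux of a shifted staircase without its corner box. We put the box back and fill it with the average of its two neighbours. Under the classical correspondence between triangular arrays and symmetric matrices, this says that two rows have the same sum, and the count becomes a single beta integral. The reflection behind this correspondence also leads to Panova's two formulas for truncated rectangles. All proofs are self-contained.
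\end{abstract}

\maketitle

\section{Introduction}

Standard Young tableaux of straight and of shifted shape are counted by hook-length formulas. When boxes are erased from the north-east corner of the diagram, such product formulas usually disappear. Panova \cite{Pan} proved that they survive for three families of \emph{truncated} shapes, which look like this:
\ytableausetup{boxsize=1ex}
$$\ydiagram{5,1+5,2+4,3+3,4+2,5+1}\;,\qquad \ydiagram{4,5,6,7,7,7,7}\;,\qquad \ydiagram{4,4,5,7,7,7,7}\;.$$

The subject began with the first family, which Adin and Roichman \cite{AR} met while counting geodesics in a flip graph of triangulations. The main purpose of this paper is a simpler proof of the formula for it.

\begin{theorem}[\cite{Pan,AKR}]\label{thm1}
For $n\ge 2$, the shifted shape $\delta_n\setminus\delta_1$ has
$$g_n\,\frac{C_nC_{n-2}}{2\,C_{2n-3}}$$
standard tableaux. Here $C_m=\frac1{m+1}\binom{2m}{m}$, and $g_n=\binom{n+1}{2}!\big/\prod_{0\le i<j\le n}(i+j)$ counts the standard tableaux of the full shifted staircase $\delta_n$.
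\end{theorem}

We also derive the formulas for the other two families. As usual, $f_\lambda$ and $g_\lambda$ count standard tableaux of straight and of shifted shape $\lambda$.

\begin{theorem}[\cite{Pan}]\label{thm2}
For $0\le k<n\le m$, the shape $n^m\setminus\delta_k$ has
$$\binom{mn-\binom{k+1}{2}}{m(n-k-1)}\,f_{(n-k-1)^m}\;g_{(m,m-1,\ldots,m-k)}\,\frac{E_1(k+1,m,n-k-1)}{E_1(k+1,m,0)}$$
standard tableaux, where
$$E_1(r,p,s)=\begin{cases}
\displaystyle\prod_{r<l<2p-r+2}(l+2s)^{-r/2}\prod_{2\le l\le r}\big((l+2s)(2p-l+2+2s)\big)^{-\lfloor l/2\rfloor}, & r\text{ even},\\[3ex]
\displaystyle\frac{((r-1)/2+s)!}{(p-(r-1)/2+s)!}\,E_1(r-1,p,s), & r\text{ odd}.
\end{cases}$$
\end{theorem}

\begin{theorem}[\cite{Pan,AKR}]\label{thm3}
For $1\le k\le\min(m,n)$, the shape $n^m\setminus(k^{k-1},k-1)$ has
$$\binom{nm-k^2+1}{m(n-k)}\binom{k(m+n-2k)+1}{kn-k^2}^{-1}f_{(m^{n-k})}\,f_{((m-k)^k)}$$
standard tableaux.
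\end{theorem}

The proof of Theorem~\ref{thm1} rests on one observation. Count tableaux as a volume of real fillings. A filling of the truncated staircase is the same thing as a filling of the full staircase whose corner entry is the average of its two neighbours. Fillings of the full staircase correspond to symmetric matrices, and the condition on the corner says that the first two rows have equal sums. The two rows play identical roles, so the volume is the integral of the square of an elementary function. The argument is Section~\ref{sec:main}; the classical facts it needs are proved in Sections~\ref{sec:def} and~\ref{sec:bij}.

We know of two earlier proofs of Theorem~\ref{thm1}. Panova \cite{Pan} expresses a generating function as a sum of skew Schur functions, evaluates it by a double contour integral, and passes to the limit $q\to1$ through an inclusion--exclusion over lattice paths. The shorter proof of Adin, King and Roichman \cite{AKR}, which covers further shapes, starts from Schur's product formula for arbitrary shifted shapes. It cuts each tableau at a pivot box and evaluates the resulting sum over $2^{n-4}$ pairs of shapes by a complementation identity, a cancellation in Schur's formula and a binomial convolution. The proof below has no sum over shapes, uses no symmetric functions or determinants, and assumes no enumeration formula, not even the one for $g_n$.

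The tools are not new. Counting tableaux by volumes goes back to Stanley \cite{St} and is applied to truncated shapes in \cite{Pan,Sun}. The reflection in Lemma~\ref{lem:refl} is the Bender--Knuth move \cite{BK} in the piecewise linear form of Kirillov and Berenstein \cite{KB}. Pak \cite{Pak} proved the hook-length formula with it; see also \cite{Ho,NVW}. Proposition~\ref{prop:sym} is a real version of Knuth's correspondence for symmetric matrices \cite{Kn}, and Proposition~\ref{prop:col} is a real version of Panova's use of the Cauchy identity. Choosing the midpoint is the continuous analogue of picking the weight $0$ or $1$ in an irreducible representation of $SL_2$; we know of no earlier use of this for truncated shapes. For Theorem~\ref{thm2} we claim no new idea. The Selberg integral behind it was identified by Sun \cite{Sun} in a special case and by Kim and Oh \cite{KO} in general, and we compute the ratio that we need by Aomoto's method \cite{Ao}.

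\section{Background and definitions}\label{sec:def}

The box $(i,j)$ lies in row $i$ from the top and in column $j$. The \textbf{rectangle} $n^m$ has $m$ rows of length $n$. The \textbf{shifted staircase} $\delta_n=(n,n-1,\ldots,1)$ consists of the boxes with $1\le i\le j\le n$. The \textbf{truncated shape} $\lambda\setminus\mu$ is obtained from $\lambda$ by erasing the last $\mu_i$ boxes of row $i$, for each $i$.

A \textbf{standard tableau} of a shape $D$ with $N$ boxes is a filling by $1,\ldots,N$ that increases along rows and down columns. We write $v(D)$ for the number of standard tableaux divided by $N!$. The \textbf{cone} $K_D\subset\mathbb R^N$ consists of the fillings $x$ by nonnegative reals that weakly decrease along rows and down columns, and $|x|$ is the sum of the entries of $x$. As in \cite{AKR}, we ask for monotonicity along diagonals too. For our shapes this is automatic, except for the two boxes of $\delta_2\setminus\delta_1$.

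\begin{lemma}\label{lem:vol}
For $0\le u\le\infty$,
$$\int_{K_D\cap[0,u]^N}e^{-|x|}\,dx=v(D)\,(1-e^{-u})^N.$$
In particular, $v(D)=\int_{K_D}e^{-|x|}\,dx$.
\end{lemma}
\begin{proof}
The integral over the whole cube is $(1-e^{-u})^N$, and by symmetry each of the $N!$ orderings of the coordinates contributes equally. The orderings that occur in $K_D$ are those given by the standard tableaux.
\end{proof}

We will use the beta integral in the form
\begin{equation}\label{beta}
\int_0^\infty e^{-(p+1)u}(1-e^{-u})^q\,du=\frac{p!\,q!}{(p+q+1)!}.
\end{equation}

A \textbf{real partition} is a weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative reals that is eventually zero. Its sum is $|\lambda|$. We write $\alpha\prec\lambda$ when the two sequences \textbf{interlace}, that is, $\lambda_1\ge\alpha_1\ge\lambda_2\ge\alpha_2\ge\cdots$. The diagonals of a filling, read downwards and padded with zeros, are real partitions. The row and column inequalities say that neighbouring diagonals interlace. For example, a point of $K_{\delta_n}$ is a chain
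$$0=\lambda^0\prec\lambda^1\prec\cdots\prec\lambda^n,$$
where $\lambda^i$ is the diagonal with $i$ boxes.

\section{A bijection with symmetric matrices}\label{sec:bij}

Once the neighbours of a diagonal are fixed, each of its entries ranges over an interval. We reflect each entry in its interval.

\begin{lemma}\label{lem:refl}
Fix real partitions $\alpha,\beta$ and put $L_i=\max(\alpha_i,\beta_i)$, $U_i=\min(\alpha_i,\beta_i)$. The formulas
$$b=\lambda_1-L_1,\qquad \kappa_i=L_{i+1}+U_i-\lambda_{i+1}\quad(i\ge1)$$
define a bijection from the $\lambda$ with $\alpha\prec\lambda\succ\beta$ to the pairs $(\kappa,b)$ with $\alpha\succ\kappa\prec\beta$ and $b\ge0$. It satisfies
$$|\lambda|-|\alpha|=|\beta|-|\kappa|+b.$$
\end{lemma}
\begin{proof}
The conditions on $\lambda$ are $\lambda_1\ge L_1$ and $\lambda_{i+1}\in[L_{i+1},U_i]$. The conditions on $\kappa$ are $\kappa_i\in[L_{i+1},U_i]$. For the last claim, add up the formulas and use $L_i+U_i=\alpha_i+\beta_i$.
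\end{proof}

In a filling we write $b$ in the box of $\lambda_1$ and $\kappa_i$ in the box of $\lambda_{i+1}$; the padding zeros stay zero. Each entry of the diagonal undergoes a translation or a reflection that depends only on the other diagonals. So the move preserves volume, by Fubini's theorem.

Now take a chain $0=\lambda^0\prec\cdots\prec\lambda^m\succ\kappa^m$. For $i=m,m-1,\ldots,1$ in turn, apply Lemma~\ref{lem:refl} with $\alpha=\lambda^{i-1}$ and $\beta=\kappa^i$ to replace $\lambda^i$ by a pair $(\kappa^{i-1},b_i)$. We call this a \textbf{sweep}. It is a volume-preserving bijection, and its output is an arbitrary chain $0=\kappa^0\prec\cdots\prec\kappa^m$ together with arbitrary numbers $b_1,\ldots,b_m\ge0$. Adding the identities of Lemma~\ref{lem:refl} gives
\begin{equation}\label{sweep}
|\lambda^i|=|\kappa^i|+b_1+\cdots+b_i\qquad(0\le i\le m).
\end{equation}

For a point of $K_{\delta_n}$, put $\rho_i=|\lambda^i|-|\lambda^{i-1}|$.

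\begin{prop}\label{prop:sym}
There is a volume-preserving bijection from $K_{\delta_n}$ to the symmetric $n\times n$ matrices $A$ with nonnegative entries, with coordinates $A_{ij}$ for $i\le j$, under which $\rho_i$ is the sum of row $i$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Apply Lemma~\ref{lem:refl} with $\alpha=\beta=\lambda^{n-1}$ to replace $\lambda^n$ by $(\kappa^{n-1},b_n)$. Then sweep the chain $\lambda^0\prec\cdots\prec\lambda^{n-1}\succ\kappa^{n-1}$. The result is a point $\kappa^0\prec\cdots\prec\kappa^{n-1}$ of $K_{\delta_{n-1}}$ and numbers $b_1,\ldots,b_n\ge0$. By \eqref{sweep},
$$\rho_i=|\kappa^i|-|\kappa^{i-1}|+b_i\quad(i<n),\qquad \rho_n=|\lambda^{n-1}|-|\kappa^{n-1}|+b_n=b_1+\cdots+b_n.$$
Take the matrix of this point of $K_{\delta_{n-1}}$ and append $(b_1,\ldots,b_n)$ as its last row and column.
\end{proof}

For example, the following filling has $\rho=(4,3,5)$:
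\ytableausetup{boxsize=2.5ex}
$$\ytableaushort{754,\none 42,\none\none 1}\quad\longmapsto\quad \ytableaushort{32,\none 1}\ \text{ and }\ b=(2,1,2)\quad\longmapsto\quad\begin{pmatrix}1&1&2\\1&1&1\\2&1&2\end{pmatrix}.$$

The sum of the entries is $|x|=\sum_i|\lambda^i|=\sum_i(n+1-i)\rho_i$. So the coordinates $A_{ij}$ can be integrated one at a time, and Lemma~\ref{lem:vol} gives the formula for $g_n$:
\begin{equation}\label{stair}
v(\delta_n)=\int \exp\Big(-\sum_{i,j}(n+1-i)A_{ij}\Big)\,dA=\prod_{0\le i<j\le n}\frac1{i+j}.
\end{equation}

\section{Standard tableaux of a shifted staircase without its corner}\label{sec:main}

Let $D=\delta_n\setminus\delta_1$. A point of $K_{\delta_n}$ is a point of $K_D$ together with a corner entry $z$, which may be any number between the two entries $y_1\ge y_2$ of $\lambda^2$. We have
$$\rho_1-\rho_2=2z-y_1-y_2,$$
so $z$ is the midpoint exactly when $\rho_1=\rho_2$. The sum of the entries in $D$ is
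$$\sigma=|x|-\rho_1=(n-1)(\rho_1+\rho_2)+\sum_{j\ge3}(n+1-j)\rho_j .$$

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $J(\varepsilon)$ be the integral of $e^{-\sigma}$ over the part of $K_{\delta_n}$ where $|\rho_1-\rho_2|\le\varepsilon$. We compute the limit of $J(\varepsilon)/\varepsilon$ as $\varepsilon\to0$ in two ways.

First integrate over $z$. It ranges over an interval of length $\min(\varepsilon,y_1-y_2)$, and $y_1>y_2$ almost everywhere. Hence the limit is $\int_{K_D}e^{-\sigma}=v(D)$.

Next pass to matrices by Proposition~\ref{prop:sym}, and put $u_i=\rho_i-A_{12}$ for $i=1,2$. The constraint becomes $|u_1-u_2|\le\varepsilon$, and
$$\sigma=(2n-2)A_{12}+\sum_{i,j\ge3}(n+1-i)A_{ij}+\sum_{i=1,2}\Big((n-1)u_i+\sum_{j\ge3}(n+1-j)A_{ij}\Big).$$
The entry $A_{12}$ contributes the factor $1/(2n-2)$. The block $i,j\ge3$ contributes $v(\delta_{n-2})$, by \eqref{stair}. In row $i=1,2$, take as coordinates $u_i$ and the partial sums $A_{i3}+\cdots+A_{ij}$ for $3\le j\le n$; the Jacobian is $\pm1$. These $n-2$ partial sums form an arbitrary increasing sequence in $[0,u_i]$, and they add up to $\sum_{j\ge3}(n+1-j)A_{ij}$. By Lemma~\ref{lem:vol} for a single row, integrating them out leaves $\phi(u_i)$, where
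$$\phi(u)=e^{-(n-1)u}\,\frac{(1-e^{-u})^{n-2}}{(n-2)!}.$$
Thus
$$J(\varepsilon)=\frac{v(\delta_{n-2})}{2n-2}\iint_{|u_1-u_2|\le\varepsilon}\phi(u_1)\phi(u_2)\,du_1\,du_2 .$$
Since $\phi$ is continuous, bounded and integrable on $[0,\infty)$, the double integral divided by $\varepsilon$ tends to $2\int\phi^2$. Comparing the two limits and using \eqref{beta}, we get
$$v(D)=\frac{v(\delta_{n-2})}{n-1}\int_0^\infty\phi(u)^2\,du=v(\delta_{n-2})\,C_{n-2}\,\frac{(2n-3)!}{(4n-6)!}.$$

This is already a product formula. To put it in the stated form, note that $v(\delta_{n-2})/v(\delta_n)=\frac{(2n-1)!\,(2n-3)!}{(n-1)!\,(n-2)!}$ by \eqref{stair}. The number of tableaux of shape $D$, divided by $g_n$, is therefore
\[
\frac{2}{n(n+1)}\cdot\frac{v(D)}{v(\delta_n)}
=\frac{2\,(2n-1)!}{(n+1)!\,(n-1)!}\cdot C_{n-2}\cdot\frac{(n-1)\,(2n-3)!^2}{(4n-6)!}
=C_n\cdot C_{n-2}\cdot\frac1{2C_{2n-3}}.\qedhere
\]
\end{proof}

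For $n=3,4,5$ the formula gives $1$, $4$ and $70$ tableaux.

\section{Removing columns from a truncated rectangle}

One sweep removes one column of a rectangle, and this applies to both remaining families. Fix $1\le r\le m$. For $a\ge0$ let
$$B_a=(a+r)^m\setminus\delta_{r-1}\qquad\text{or}\qquad B_a=(a+r)^m\setminus(r^{r-1},r-1).$$
In the second case let $t$ be the entry in the box $(r,a+1)$, and imagine $t$ written in all the erased boxes. This identifies $K_{B_a}$ with the fillings of the whole rectangle that are constant on its north-east $r\times r$ square. The imagined entries belong to the diagonals, but they are not coordinates and are not counted in $|x|$.

In both cases let $\tr x$ be the sum of the diagonal through $(1,1)$, and for integers $s\ge0$ put
$$I_a(s)=\int_{K_{B_a}}e^{-|x|-s\tr x}\,dx .$$

\begin{prop}\label{prop:col}
For both families, $v(B_a)=v(a^m)\,I_0(a)$.
\end{prop}
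\begin{proof}
Let $a\ge1$. Let $\lambda^i$ be the diagonal starting at $(m+1-i,1)$ and $\kappa^m$ the one starting at $(1,2)$, and sweep. The first column becomes $b_m,\ldots,b_1$, and the other columns form a point $x'$ of $K_{B_{a-1}}$. In the second family, a box of the square that lies on a swept diagonal has its upper and right neighbours in the square, so its interval is the single point $t$. The sweep and its inverse therefore leave the square unchanged, and they preserve volume in the remaining coordinates.

We have $\tr x=|\lambda^m|$ and $\tr x'=|\kappa^m|$, so \eqref{sweep} gives
$$|x|+s\tr x=|x'|+(s+1)\tr x'+\sum_{i=1}^m(s+m+1-i)\,b_i .$$
Integrating over the $b_i$ yields $I_a(s)=\frac{s!}{(s+m)!}\,I_{a-1}(s+1)$. Hence
$$v(B_a)=I_a(0)=I_0(a)\prod_{s=0}^{a-1}\frac{s!}{(s+m)!}.$$
The same computation applies to the full rectangle $a^m$, where no box is left at the end and $I_0=1$. So the product equals $v(a^m)$.
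\end{proof}

\section{Standard tableaux of a rectangle without a staircase}

In this section $B_0=r^m\setminus\delta_{r-1}$, which is the transpose of the shifted shape $(m,m-1,\ldots,m-r+1)$.

\begin{lemma}\label{lem:ratio}
For this shape,
$$\frac{I_0(s+1)}{I_0(s)}=\prod_{j=1}^r\frac{2s+1+j}{2s+2m+3-j}.$$
\end{lemma}
\begin{proof}
Replace every entry $x$ by $1-e^{-x}$. Then $I_0(s)$ becomes the integral of $\prod_i(1-y_i)^s$ over the chains $0\prec\lambda^1\prec\cdots\prec\lambda^m=y$ with entries in $[0,1]$, where $\lambda^p$ has $\min(p,r)$ coordinates.

We claim that the chains ending at a given $\lambda^p=w$ have volume proportional to $\det[w_i^{p-j}]_{i,j\le\min(p,r)}$. This is clear for $p=1$. For $p>1$, the coordinates of $\lambda^{p-1}$ range independently over the intervals $[w_{i+1},w_i]$, with $w_{r+1}=0$. Integrating the previous determinant row by row gives a constant multiple of $\det[w_i^{p-j}-w_{i+1}^{p-j}]_{i,j\le\min(p-1,r)}$. This is what the claimed determinant becomes when we subtract from each row the next one and, if $p\le r$, expand along the last column.

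For $p=m$ the determinant is $\prod_iy_i^{m-r}\prod_{i<j}(y_i-y_j)$. Putting $u_i=1-y_i$ and symmetrizing, we find that up to a factor independent of $s$,
$$I_0(s)=\int_{[0,1]^r}W\,du,\qquad W=\prod_iu_i^s(1-u_i)^{m-r}\prod_{i<j}|u_i-u_j| .$$
Let $M_j=\int u_1\cdots u_jW\,du$, so that the required ratio is $M_r/M_0$. For $1\le j\le r$, the function $(1-u_1)u_1\cdots u_jW$ is Lipschitz and vanishes at $u_1=0$ and $u_1=1$. Integrating its derivative in $u_1$ gives
$$0=(s+1)(M_{j-1}-M_j)-(m-r+1)M_j+\sum_{i=2}^r\int\frac{(1-u_1)\,u_1\cdots u_j}{u_1-u_i}\,W\,du .$$
Average the $i$-th integrand over the exchange of $u_1$ and $u_i$. The integral becomes $-M_j/2$ for $i\le j$ and $M_{j-1}/2-M_j$ for $i>j$. Thus
$$(2s+2+r-j)\,M_{j-1}=(2s+2m+3-j)\,M_j,$$
and we multiply over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $r=k+1$ and $a=n-r$. The shape $B_a$ has $ma$ more boxes than $B_0$, and $I_0(0)=v(B_0)$. By Proposition~\ref{prop:col}, the number of its tableaux is
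$$\binom{mn-\binom{k+1}{2}}{ma}\,f_{a^m}\;g_{(m,\ldots,m-k)}\,\frac{I_0(a)}{I_0(0)}.$$
It remains to see that $E_1(r,m,s+1)/E_1(r,m,s)$ is the product in Lemma~\ref{lem:ratio}. For even $r$, comparing the exponents of $l+2s$ shows that
$$E_1(r,m,s)=\prod_{i=1}^{r/2}\ \prod_{l=2i}^{2m+2-2i}\frac1{l+2s}.$$
When $s$ increases by $1$, the $i$-th inner product is multiplied by the factors with $j=2i-1$ and $j=2i$ in the lemma. For odd $r$, the additional quotient of factorials is multiplied by $\frac{2s+1+r}{2s+2m+3-r}$, which is the factor with $j=r$.
\end{proof}

\section{Standard tableaux of a rectangle without an almost square}

For the second family, $B_0$ is a single box above a rectangle, and nothing more is needed.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $r=k$ and $a=n-k$. A point of $K_{B_0}$ consists of the entry $t$ and a filling of the rectangle $k^{m-k}$ with entries at most $t$. Its trace is $kt$. By Lemma~\ref{lem:vol} and \eqref{beta},
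$$I_0(a)=v(k^{m-k})\int_0^\infty e^{-(ka+1)t}(1-e^{-t})^{k(m-k)}\,dt=f_{k^{m-k}}\,\frac{(kn-k^2)!}{(k(m+n-2k)+1)!}.$$
By Proposition~\ref{prop:col}, the number of tableaux is
$$\frac{(nm-k^2+1)!}{(m(n-k))!}\cdot\frac{(kn-k^2)!}{(k(m+n-2k)+1)!}\;f_{(n-k)^m}\,f_{k^{m-k}} .$$
Transpose the two rectangles, and multiply and divide by $(km-k^2+1)!$, to obtain the stated form.
\end{proof}

\section{Plane partitions}

The midpoint argument has an exact counterpart for integer fillings. The bijection of Proposition~\ref{prop:sym} and its inverse preserve integrality. Between two integers $y_2\le y_1$ there is exactly one integer $z$ with $2z-y_1-y_2\in\{0,1\}$. So the plane partitions of shape $\delta_n\setminus\delta_1$ correspond to the symmetric nonnegative integer matrices with $\rho_1-\rho_2\in\{0,1\}$. Splitting $\sigma$ as in Section~\ref{sec:main}, we read off their generating function:
$$\sum q^{\sigma}=\frac1{1-q^{2n-2}}\prod_{0\le i<j\le n-2}\frac1{1-q^{i+j}}\ \sum_{l\ge0}h_l\,(h_l+h_{l+1}),$$
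where $h_l$ is the complete homogeneous symmetric polynomial in $q^{n-1},q^n,\ldots,q^{2n-3}$. This is the formula obtained by residues in \cite{Pan}.

\end{document}
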